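\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfintro}[thmintro]{Definition}
\newtheorem{hyp}[tm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\sGW}{\mathcal{GW}}
\newcommand{\Tvir}{T^{\mathrm{vir}}}
\newcommand{\Mbir}{M^{\mathrm{bir}}}
\newcommand{\uN}{\underline{N}}
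\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}

\begin{document}
\pagestyle{plain}

\title{A quadratically enriched count of rational curves with tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass, Levine, Solomon and Wickelgren attach an invariant in the Grothendieck--Witt group to the rational curves on a del Pezzo surface through a finite \'etale subscheme. We extend their theorem to curvilinear subschemes, that is, to tangency conditions of any order at points with any residue fields. When all orders are odd, the count weighted by the mass is invariant. For every even order it can fail to be. Invariance is restored by including curves having two branches of half the order, with an explicit weight of rank zero. The rank of the resulting invariant is the complex count of curves with local tangency constraints. The base field is perfect of characteristic not $2$, and in small characteristic we assume that sufficiently general constraints exist.
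\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
There are $620$ complex rational plane quartics through $11$ general points. If the points are replaced by a general smooth arc, there are $26$ rational quartics having a branch with contact of order $11$ with the arc. McDuff and Siegel~\cite{MS} studied counts of the second kind and expressed them through Gromov--Witten invariants of blow-ups.

Over $\R$, Welschinger~\cite{Wel05} found signs that make the count through points invariant. Kass, Levine, Solomon and Wickelgren~\cite{KLSW,KLSW2} replaced these signs by square classes, called masses; see also~\cite{Lev}. Under some hypotheses on a del Pezzo surface $S$, a class $D$ and the base field $k$, they associate to an \'etale algebra $\sigma$ of degree $-K_S\cdot D-1$ a section of the Grothendieck--Witt sheaf $\sGW$ on $\Res_{\sigma/k}S$. Its value at a general embedding $\Spec\sigma\to S$ is the weighted count of rational curves through the image. It lies in $\GW(k)$ when $S$ is $\A^1$-connected. These invariants have been computed in many cases~\cite{JP,BW,BRW}, always for reduced constraints.

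Tangency conditions are more delicate already over $\R$. Welschinger~\cite{Wel06} obtained invariants involving prescribed tangent lines by adding counts of cuspidal and reducible curves. Shustin~\cite{Shu} studied signed counts with odd contact at the real points, and proved invariance for low orders. We treat arbitrary fields and orders of both parities.

\subsection{Statement of results}
Let $k$ be a perfect field of characteristic not $2$. Let $S$ be a del Pezzo surface over $k$ of any degree, and let $D\in\Pic(S)$ satisfy $n:=-K_S\cdot D-1\geq1$. Fix a $k$-algebra
\[
\sigma=\prod_i L_i[x]/(x^{m_i})
\]
of dimension $n$, where the $L_i$ are fields, and put $J=\Res_{\sigma/k}S$. Let $F$ be an extension of $k$ and let $z\in J(F)$ be a closed immersion with image $Z\subset S_F$. Over $\bar F$ we have $Z=\coprod_{p\in P}Z_p$, where $P$ is the Galois set of geometric points of $\sigma$ and $Z_p$ is curvilinear of length $m_p$. We also write $p$ for the support of $Z_p$.

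\begin{dfintro}\label{df:adm}
A genus zero stable map $u$ of class $D$ \emph{contains $Z$} if its image divisor does. We call $z$ \emph{regular} if every such $u$ over $\bar F$ has domain $\PP^1$, is birational onto its image, and $u^{-1}(Z_p)$ has length $m_p$ for all $p$. The points of $u^{-1}(p)$ are then the \emph{branches} at $p$, and the \emph{contact} of a branch is the length of $u^{-1}(Z_p)$ there.

We call $u$ \emph{balanced} if at each $p$ it has either one branch, or two branches of contact $m_p/2$. A regular $z$ is \emph{admissible} if all balanced curves containing $Z$ are unramified.
\end{dfintro}

Let $u$ be balanced and unramified, with field of definition $F(u)$. It has a mass in $F(u)^*/(F(u)^*)^2$, which is that of~\cite{KLSW} when the image is nodal; see Section~\ref{ss:mass}. Let $P_2\subset P$ be the set of points at which $u$ has two branches. The branches form a double cover of the \'etale $F(u)$-scheme $P_2$, given by a square class $d$.

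\begin{dfintro}
The \emph{weight} of $u$ is
\[
\wt(u)=\qf{\mass(u)}\cdot\Nm_{P_2}\big(\qf2-\qf{2d}\big)\in\GW(F(u)),
\]
where $\Nm$ is the multiplicative transfer recalled in Section~\ref{ss:conv}.
\end{dfintro}

The second factor is $1$ if $P_2$ is empty and has rank zero otherwise. Our main result is the following.

\begin{thmintro}\label{thm:main}
Suppose $J(\bar k)$ has an admissible point. There is a unique section $\uN_{S,D,\sigma}\in\sGW(J)$ such that, for every extension $F$ of $k$ and every admissible $z\in J(F)$,
\begin{equation}\label{eq:main}
\uN_{S,D,\sigma}(z)=\sum_{\substack{u\text{ balanced of class }D\\ \text{containing }Z}}\Tr_{F(u)/F}\wt(u)\qquad\text{in }\GW(F).
\end{equation}
It is pulled back from $\pi_0^{\A^1}(\prod_i\Res_{L_i/k}S)$. If $S$ is $\A^1$-connected, it is an element $N_{S,D,\sigma}\in\GW(k)$, so the count does not depend on $z$.
\end{thmintro}

When all $m_i=1$, this is the invariant of~\cite{KLSW}. When all $m_i$ are odd, only curves with one branch at each point occur and their weight is the mass. For $k=\R$ the signature is then a signed count of the type considered in~\cite{Shu}. In all cases the rank is the number of curves with one branch at each point.

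\subsubsection{General position}
The next result concerns the hypothesis of Theorem~\ref{thm:main}.

\begin{thmintro}\label{thm:gen}
Suppose $\sigma$ is not $k[x]/(x^n)$ with $n\geq4$ even. If $\Char k$ is zero, or exceeds a bound depending only on $n$, the admissible points form a dense open subset of $J$.
\end{thmintro}

For the excluded algebra we cannot rule out that a curve with two branches is ramified for general $z$. Remark~\ref{rmk:exc} gives the form that \eqref{eq:main} takes in that event.

\subsubsection{Sharpness}
The curves with two branches are needed for every even order.

\begin{thmintro}\label{thm:sharp}
Let $\Char k=0$, let $m$ be even and let $e\geq m+1$. Take $S=\PP^2$, $D=\cO(e)$ and $\sigma=k[x]/(x^m)\times k^{n-m}$. The part of \eqref{eq:main} coming from curves with one branch at each point is not given by an element of $\GW(k)$. Even its discriminant is non-constant.
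\end{thmintro}

\subsubsection{Computation}
Formula~\eqref{eq:formula} expresses $\uN_{S,D,\sigma}$ through counts of curves with assigned multiple points. For instance, in characteristic zero the enriched count of the $26$ quartics above is $12\qf1+14\qf{-1}$.

\subsection{Outline}
Section~\ref{s:deg} constructs a degree for oriented moduli spaces of virtual dimension zero. Section~\ref{s:or} constructs an orientation that is defined on all stable maps and computes the mass. It is an algebraic counterpart of Solomon's use of $Pin$ structures~\cite{Sol}. Section~\ref{s:mult} deduces the invariance of counts with assigned multiple points. Section~\ref{s:loc} lets these points collide along an arc and finds the contribution of each limit curve. Section~\ref{s:enum} chooses a combination in which unbalanced curves cancel, and proves Theorems~\ref{thm:main} and~\ref{thm:gen}. Section~\ref{s:ex} gives examples and proves Theorem~\ref{thm:sharp}.

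The idea of colliding points to obtain tangency conditions is taken from~\cite{MS}. For two points, our local computation is close to the quadratic Abramovich--Bertram formula of Brugall\'e and Wickelgren~\cite{BW}, in which $\qf2-\qf{2d}$ also appears. The varieties in Section~\ref{ss:model} and their relation to symmetric functions are modeled on~\cite[Chapter~9]{Nak}.

\section{Degree}\label{s:deg}

\subsection{Conventions}\label{ss:conv}
A class in $\GW(F)$ is determined by its rank and its Witt class. For a smooth variety $B$, the group $\sGW(B)$ consists of the classes over the function field that are unramified in codimension one. It is unchanged by removing a closed subset of codimension two or by passing to an affine bundle. If $T$ is a complete local ring with residue field $\kappa$ of characteristic not $2$, then $\GW(T)\cong\GW(\kappa)$. For a discrete valuation ring, $\GW$ injects into $\GW$ of the fraction field. We use \emph{purity} in the following form: if $T$ is a regular local ring of dimension two containing $1/2$, a class unramified at all primes of height one comes from $\GW(T)$~\cite[Corollaire~2.5]{CTS}. See~\cite{Mor} and~\cite[Section~2]{KLSW} for these facts.

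We identify finite \'etale $F$-schemes with finite Galois sets, and $\Z/2$-torsors with square classes. For a Galois set $A$, the square class $\disc A$ is the sign character. We write $\Tr_A$ and $\Nm_A$ for the additive and multiplicative transfers $\GW(A)\to\GW(F)$. On forms, $\Nm_A$ is tensor induction. So it takes the trace form of a cover of $A$ to the trace form of its Galois set of sections. Rost extended $\Nm_A$ to a multiplicative map on $\GW(A)$ that is polynomial of degree at most $|A|$, meaning that its differences of order $|A|+1$ vanish; see~\cite{Bac}.

\subsection{Degree in virtual dimension zero}
Let $\fM$ be the stack of prestable curves of genus zero. Given a family $\pi:C\to M$ of such curves, a map $f:C\to\cX$ and a perfect complex $\xi$ on $\cX$, put
\[
\Lambda(\xi)=\det R\pi_*Lf^*\xi .
\]
This line bundle commutes with base change and is multiplicative in exact triangles~\cite{KM}. We extend the notation to formal differences. If $\cX\to B$ is smooth, the relative virtual tangent complex of the stack of maps to the fibers has determinant
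\[
\det\Tvir=\Lambda(T_{\cX/B})\otimes\omega_\fM^{-1}.
\]
An \emph{orientation} is an isomorphism $(\det\Tvir)^{-1}\cong\cL^{\otimes2}$. Where $\Tvir$ is acyclic, the canonical basis of its determinant then defines a square class, the \emph{Jacobian}.

An oriented finite flat local complete intersection (lci) morphism has a degree, namely the bilinear form on the direct image of $\cL$ given by duality. It commutes with base change, and an \'etale point of a fiber contributes the transfer of its Jacobian~\cite[Sections~2.2 and~3]{KLSW}.

\begin{pr}\label{pr:deg}
Let $\Char k=0$, let $B$ be a smooth quasi-projective variety and let $\cX\to B$ be smooth and projective. Let $M$ be the stack of genus zero stable maps to the fibers in a class of virtual dimension zero. Suppose $M$ is oriented and is a finite scheme over a dense open $B^\circ\subset B$. Then $M$ is flat and lci over $B^\circ$, and its degree extends to a section of $\sGW$ on $B$.
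\end{pr}

\begin{proof}
Give $M$ its derived structure~\cite{STV}. It is quasi-smooth over $B$ with tangent complex $\Tvir$. A projective embedding of $\cX$ gives a closed immersion $i:M\to N\times B$, where $N$ is a stack of genus zero stable maps to projective space. The stack $N$ is smooth, proper and Deligne--Mumford, with projective coarse space. Let $e=\dim N$. \'Etale locally, $M$ is the derived zero locus of $e$ functions. Over $B^\circ$ these form a regular sequence on each fiber, which gives the first assertion.

The local Koszul complexes show that $i_*\cO_M$ is perfect and that $\omega:=i^!\omega_N[e]$ is a line bundle. They identify the restriction of $\omega$ to the classical stack with $(\det\Tvir)^{-1}$. Square roots of a line bundle form an \'etale gerbe, so the orientation extends uniquely to an isomorphism $\cL^{\otimes2}\cong\omega$ on the derived stack. The perfect complex $i_*\cL$ has a symmetric pairing
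\[
i_*\cL\otimes i_*\cL\to i_*\omega\to\omega_N[e].
\]
It is non-degenerate, being locally the self-duality of a Koszul complex.

Push forward to $B$ and compose with the trace $H^e(N,\omega_N)\to k$. The result is a symmetric pairing on a perfect complex on $B$. It is non-degenerate on each fiber by Serre duality on $N$; see~\cite{Nir} or~\cite[Appendix~B]{BS}. So it defines a class in the Witt group of $B$~\cite{Bal}. Since duality is compatible with composition, this class restricts on $B^\circ$ to the Witt class of the degree, up to a sign depending only on conventions. Hence the degree is unramified on $B$.
\end{proof}

\section{Stable maps and orientations}\label{s:or}

\subsection{The mass}\label{ss:mass}
Let $u:C\to X$ be an unramified map over $F$ from a smooth genus zero curve to a smooth surface. It is birational onto its image. Consider the unordered pairs $\{a,b\}$ of distinct geometric points with $u(a)=u(b)$, and let $i(a,b)$ be the intersection multiplicity of the two branches. Each pair is a $\Z/2$-torsor. Define
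\[
\mass(u)=\bigotimes_{\{a,b\}}\{a,b\}^{\otimes i(a,b)},
\]
a $\Z/2$-torsor with Galois action. If the image is nodal, this is the product of the norms of the discriminants of the nodes, as in~\cite{KLSW}.

\begin{lm}\label{lm:mass}\leavevmode
\begin{enumerate}
\item\label{it:spec} For a family of unramified maps over a complete discrete valuation ring, the mass of the generic fiber is unramified and reduces to the mass of the special fiber.
\item\label{it:bl} Let $b:X\to X_0$ be the blow-up of a Galois set $P'$ of points. Let $f:C\to X$ be unramified and transverse to the exceptional curves $E_q$. Put $A_q=f^{-1}(E_q)$ and $A=\coprod A_q$. Then
\[
\mass(f)\mass(bf)=\Nm_{P'}(\disc A_q)=\disc A\cdot\disc\{q:|A_q|\text{ odd}\}.
\]
\end{enumerate}
\end{lm}

\begin{proof}
An unramified map is locally an embedding, so the two points of a pair have distinct limits. The multiplicities of the pairs with a given limit add up to the multiplicity of the limit. This proves~\ref{it:spec}. Composing with $b$ raises $i(\cdot,\cdot)$ by one for each pair contained in some $A_q$. The product of the pairs in a finite set is its sign torsor, which gives the first equality in~\ref{it:bl}. The second is the formula for the sign of a permutation that preserves a partition into blocks.
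\end{proof}

\subsection{Birational maps}
Until the proof of Theorem~\ref{thm:main} we work under the following hypothesis.

\begin{hyp}\label{hyp}
The characteristic of $k$ is zero, and $S$ is general if its degree is $1$.
\end{hyp}

Let $\Mbir$ be the space of maps of class $D$ from smooth genus zero curves that are birational onto their image. Testa~\cite{Tes} proved that, under Hypothesis~\ref{hyp}, it is geometrically irreducible or empty. His one exception, the anticanonical class in degree $1$, has $n=0$. The generality of $S$ is used only here.

For $u\in\Mbir$, the line bundle $\cN_u=\omega_C\otimes u^*K_S^{-1}$ has degree $n-1$. It is the normal bundle if $u$ is unramified. A first order deformation $\dot u$ gives a section
\[
\nu=u'\wedge\dot u\in H^0(C,\cN_u),
\]
which vanishes on the ramification divisor. Differentiating the equation of the image shows that $\nu=0$ exactly when the image is fixed to first order. So, by generic smoothness, at a general point of a reduced family $\nu$ vanishes only in directions along which the image is constant.

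\begin{lm}\label{lm:bir}
The scheme $\Mbir$ is a reduced lci of dimension $n$. Its general member is unramified and transverse to any given smooth curve.
\end{lm}

\begin{proof}
Each component has at least the virtual dimension $n\geq1$. If its general member has ramification divisor of degree $r$, its dimension is at most $\max(n-r,0)$. So $r=0$ and the dimension is $n$. For unramified $u$ the bundle $\cN_u$ is globally generated. Hence $\Mbir$ is smooth at $u$, and the map from the universal curve to $S$ is smooth along that fiber. Transversality follows by generic smoothness.
\end{proof}

\subsection{A square root}
For a smooth surface $X$, or a family of them, put
\[
\xi_X=T_X-K_X-\cO_X,\qquad\Theta_X=\Lambda(\xi_X)\otimes\omega_\fM^{-1}.
\]
As $\Lambda(\cO_X)$ is trivial, $\det\Tvir=\Theta_X\otimes\Lambda(K_X)$. At an unramified map $u$ from a smooth curve we have $\Tvir=R\Gamma(\cN_u)$, and Serre duality identifies its determinant with $\Lambda(K_X)$. This gives a basis $\tau(u)$ of $\Theta_X$. Once a square root of $\Theta_X$ is chosen, $\tau(u)$ is a square class.

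Let $b:X\to X_0$ be the blow-up of a subscheme that is finite \'etale over the base. Let $E$ be the exceptional divisor and let $Q$ be the tautological quotient of $b^*T_{X_0}|_E$. There are exact sequences
\begin{equation}\label{eq:seq}
\begin{gathered}
0\to T_X\to b^*T_{X_0}\to Q\to0,\qquad 0\to b^*K_{X_0}\to K_X\to Q^{-1}\to0,\\
0\to Q^{-1}\to\cO_E^{\oplus2}\to Q\to0 .
\end{gathered}
\end{equation}
The last uses a basis of $T_{X_0}$ along the center, which exists locally on the base. The resulting isomorphism $\Lambda(Q)\otimes\Lambda(Q^{-1})\cong\Lambda(\cO_E)^2$ does not depend on the basis. Indeed, a change of basis $g$ acts on $Q^{-1}$ by $\det g$, and so rescales $\Lambda(Q^{-1})$ and $\Lambda(\cO_E^{\oplus2})$ by the same unit. We obtain $\xi_X=b^*\xi_{X_0}-2[\cO_E]$ on each fiber, and an isomorphism
\begin{equation}\label{eq:theta}
\Theta_X\cong\Theta_{X_0}\otimes\Lambda(\cO_E)^{-2}.
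\end{equation}
So a square root of $\Theta_{X_0}$ induces one of $\Theta_X$.

Suppose $A=f^{-1}(E)$ is a divisor on a smooth domain. The isomorphism
\begin{equation}\label{eq:detA}
\det H^0(A,Q)\otimes\det H^0(A,Q^{-1})\cong(\det H^0(A,\cO_A))^2
\end{equation}
just used is then the one given by any trivialization of $Q$ on $A$, up to sign. Here and below, unspecified signs come from the conventions for determinants and depend only on $\deg A$ and the degree of $f^*K_X$.

\begin{lm}\label{lm:tau}
If $f$ is unramified and transverse to $E$, then $\tau(f)=\pm\tau(bf)\disc A$.
\end{lm}

\begin{proof}
Put $u=bf$. The sequences
\[
0\to\cN_f\to\cN_u\to Q|_A\to0,\qquad 0\to u^*K_{X_0}\to f^*K_X\to Q^{-1}|_A\to0
\]
are Serre dual, the last terms being paired by the sum of residues. Let $w$ be a parameter at a point of $A$, let $v$ be a tangent vector to $X_0$ at its image, and let $\eta$ be a local $2$-form. The residue pairing of $v$ with $\eta/w$ is $\pm\eta(u',v)$, which is the tautological pairing of $Q$ with $Q^{-1}$. So, after $Q|_A$ is trivialized, the pairing is the trace form of $A$. By \eqref{eq:detA}, its determinant is the ratio of $\tau(u)$ and $\tau(f)$.
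\end{proof}

\begin{pr}\label{pr:root}
On the stack of all maps of class $D$ from genus zero prestable curves to $S$, the line bundle $\Theta_S$ has a square root such that $\tau(u)=\mass(u)$ for every unramified $u\in\Mbir$.
\end{pr}

\begin{proof}
We first construct a square root. We have $\omega_\fM\cong\cO(-2\partial)$, where $\partial$ is the divisor of singular curves. This can be checked away from codimension two, where $\fM$ is the stack of reduced plane conics.

The class $\xi_S-2(K_S^{-1}-\cO_S)\in K_0(S)$ has rank zero and trivial determinant. So it is the class of a zero-cycle, whose degree is $-12$ by Riemann--Roch. The determinant of $R(u,\pi)_*\cO_C$ is isomorphic to $D$ on each copy of $S$. Since $H^1(\cO_S)=0$, it is $D\boxtimes H$ for a line bundle $H$ on the stack. Thus $\Lambda(\cO_q)\cong H^{\deg q}$ for each closed point $q$ of $S$. It follows that $\Theta_S$ is isomorphic to the square of
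\[
\Lambda(K_S^{-1})\otimes H^{-6}\otimes\cO(\partial).
\]
Fix an isomorphism. Over $\bar k$ this square root is $\Lambda(\xi_S/2)\otimes\cO(\partial)$. The notation is unambiguous because $K_0(S_{\bar k})$ is torsion-free.

It suffices to show that $\tau\cdot\mass$ is a square in $\bar k(\Mbir)$. Indeed, $\Mbir$ is geometrically integral if non-empty, so this square class then comes from $k^*$. We remove it by rescaling the isomorphism. The equality specializes to all unramified maps by Lemma~\ref{lm:mass}\ref{it:spec}. So assume $k=\bar k$. Two isomorphisms of $\Theta_S$ with the square of the same line bundle differ by a unit, which is constant on the proper closure of $\Mbir$. We may therefore use any of them.

Suppose $S=\PP^2$ and $D=\cO(e)$. Pull back to the space of triples of binary forms of degree $e$ without common zero. This is injective on square classes. The space is an affine space minus a subset of codimension two, so its line bundles are trivial and its units are constant. We must show that $\tau$ and the mass have the same parity along each divisor. Both are even on the locus of unramified maps.

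The pairs $(u,w)$ with $u'(w)=0$ form a smooth irreducible variety $\mathcal R$ of codimension two, which is empty if $e=1$. The complex $T_C\to u^*T_S\to\cN_u$ is a Koszul resolution of a line bundle on $\mathcal R$. Hence
\begin{equation}\label{eq:div}
\operatorname{div}\tau=\pm\operatorname{pr}_*[\mathcal R].
\end{equation}
If $e=2$, the mass is trivial and $\mathcal R$ has degree two over the divisor of double lines. If $e\geq3$, a general point of $\mathcal R$ is an ordinary cusp. Along a transverse arc it deforms as $(w^2,w^3-tw)$, and inertia exchanges the two branches $w=\pm\sqrt t$ of the resulting node. Pairs with distinct limits do not affect the parity. So each cusp contributes one to both parities.

If $S$ is a blow-up of $\PP^2$, use the square root induced from $\PP^2$ by \eqref{eq:theta}. Its underlying line bundle is $\Lambda(\xi_S/2)\otimes\cO(\partial)$. The assertion follows from Lemmas~\ref{lm:bir}, \ref{lm:tau} and~\ref{lm:mass}\ref{it:bl}. Finally, $\PP^1\times\PP^1$ reduces to this case by blowing up a point, which the general curve avoids.
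\end{proof}

\section{Curves with assigned multiple points}\label{s:mult}

Let $\sigma'$ be an \'etale algebra with set of geometric points $P'$, and put $J'=\Res_{\sigma'/k}S$. Let $\lambda:P'\to\Z_{\geq0}$ be Galois invariant with sum $n$. Over the configurations of distinct points in $J'$ we have a family $\cX$ of blow-ups of $S$. The class
\[
\beta_\lambda=D-\sum_{q\in P'}\lambda_qE_q
\]
has anticanonical degree $1$. Let $M_\lambda$ be the stack of genus zero stable maps in this class. Let $B\subset J'$ be the set of configurations of distinct points for which $-K_\cX$ has non-negative degree on every component of every map in $M_\lambda$. It is open because $M_\lambda$ is proper. The next lemma uses a classical specialization to an elliptic curve; compare~\cite{dF}.

\begin{lm}\label{lm:codim}
The complement of $B$ has codimension at least two, and $M_\lambda$ is a finite scheme over a dense open subset of $B$.
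\end{lm}

\begin{proof}
Assume $k=\bar k$, so that $J'=S^r$. Let $\Gamma\subset S$ be a smooth anticanonical curve. If distinct points of $\Gamma$ are blown up, its proper transform is anticanonical of genus one, and so meets every rational curve non-negatively. Therefore an effective divisor $H$ supported in $S^r\setminus B$ restricts on $\Gamma^r$ to a sum of diagonals $\sum c_{ij}\Delta_{ij}$. On the other hand, $\cO(H)=H_1\boxtimes\dots\boxtimes H_r$ with each $H_i$ effective. Restricting to the $i$th factor and moving the $j$th point shows that $c_{ij}=0$. Hence $H_i\cdot\Gamma=0$. As $\Gamma$ is ample, $H=0$.

A rational curve of anticanonical degree zero on the blow-up is disjoint from $\Gamma$. Since $-K_S$ is ample, this imposes a non-trivial linear equivalence on the points. So for generic points of $\Gamma$ there is no such curve. Every map in $M_\lambda$ then has smooth domain and is birational. It cannot move, since $\cN_f$ has degree $-1$.
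\end{proof}

Over $B$, the bundle $f^*K_\cX$ has degree $-1$ on one component and degree $0$ on the others. It is therefore acyclic, so $\det\Tvir=\Theta_\cX$. Proposition~\ref{pr:root} and \eqref{eq:theta} now orient $M_\lambda$ over $B$. We multiply this orientation by the constant
\begin{equation}\label{eq:norm}
\pm\disc\{q:\lambda_q\text{ odd}\},
\end{equation}
with the sign of Lemma~\ref{lm:tau}.

\begin{tm}\label{tm:mult}
There is a section $\uN_\lambda\in\sGW(J')$ whose value at a point of $B$ is the degree of the fiber of $M_\lambda$ whenever this fiber is a finite scheme. The Jacobian at an unramified map $f$ from a smooth curve, transverse to the exceptional divisor, is $\mass(f)$.
\end{tm}

\begin{proof}
The first assertion follows from Proposition~\ref{pr:deg} and Lemma~\ref{lm:codim}. At $f$, the canonical basis of $\det\Tvir$ is $\tau(f)$. So the second follows from Proposition~\ref{pr:root} and Lemmas~\ref{lm:tau} and~\ref{lm:mass}\ref{it:bl}.
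\end{proof}

\section{Local degree}\label{s:loc}

\subsection{Statement}
Take $\sigma'=\prod_iL_i^{m_i}$, so that $P'$ consists of the pairs $(p,j)$ with $p\in P$ and $1\leq j\leq m_p$. Let $\Delta:J\to J'$ place every point $(p,j)$ at $p$.

A \emph{composition} of $m$ is a vector in $\Z_{\geq0}^m$ with sum $m$. Let $c$ be a function from compositions to $\Z_{\geq0}$. Let $\mathcal C_m$ consist of $c(\lambda)$ copies of each composition $\lambda$ of $m$. The product $\mathcal C=\prod_{p\in P}\mathcal C_{m_p}$ is a Galois set, and each of its points defines a function $\lambda$ on $P'$. Applying Theorem~\ref{tm:mult} over the residue fields of $\mathcal C$, we define
\[
G(c)=\Delta^*\Tr_{\mathcal C}\uN_\lambda\in\sGW(J).
\]

A \emph{branch datum} over a field $\kappa\supset k$ is a Galois set $W\to P$ with an invariant function $\mu:W\to\Z_{>0}$ whose sum over each fiber $W_p$ is $m_p$. The branches and contacts of a curve $u$ form a branch datum $W(u)$, and we define balanced data accordingly. Let $\mathcal I_p(\lambda)$ be the set of families $(I_a)_{a\in W_p}$ of subsets of $\{1,\dots,m_p\}$ such that $|I_a|=\mu_a$ and each $j$ lies in exactly $\lambda_j$ of the $I_a$. For any integer valued $c$, put
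\[
w_{c,p}=\sum_\lambda c(\lambda)\Tr_{\mathcal I_p(\lambda)}\qf1\in\GW(\kappa(p)),\qquad w_c(W)=\Nm_P(w_{c,p})\in\GW(\kappa).
\]

\begin{pr}\label{pr:loc}
Let $z\in J(F)$ be regular. Finitely many curves $u$ contain $Z$. For $c\geq0$ there are classes $G_u(c)\in\GW(F(u)((t)))$ such that
\[
G(c)(z)=\sum_u\Tr_{F(u)/F}G_u(c)\qquad\text{in }\GW(F((t)))
\]
and the following hold.
\begin{enumerate}
\item\label{it:unr} If $u$ is unramified, then $G_u(c)=\qf{\iota(u)}\,w_c(W(u))$ for a square class $\iota(u)$ of $F(u)$ independent of $c$. If $u$ is also balanced, then $\iota(u)=\mass(u)\Nm_{P_2}(d^{m_p/2})$.
\item\label{it:van} Suppose that $u$ is not balanced. Let $\alpha_s\in\Z$ and $c_s\geq0$ satisfy $\sum_s\alpha_sw_{c_s}(W)=0$ for all unbalanced $W$ over all extensions of $k$. Then $\sum_s\alpha_sG_u(c_s)=0$.
\end{enumerate}
\end{pr}

Part~\ref{it:van} makes no assumption on the singularities of $u$. The proof occupies the rest of the section.

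\subsection{Colliding the points}
Choose \'etale coordinates $(x,y)$ at each $p$, compatibly with the Galois action, such that $Z_p$ has ideal $(y,x^{m_p})$. In a family of curves containing $Z$ with constant contacts, $x=O(w)$ and $y=O(w^\mu)$ on a branch of contact $\mu$ with parameter $w$. So $\nu$ vanishes on $u^{-1}(Z)$, which has length $n$, and hence $\nu=0$. This proves finiteness. After adding a general multiple of $x^{m_p}$ to $y$, we may assume that $y$ has order exactly $\mu$ on each branch.

Let $q(t)\in J'(F[[t]])$ consist of the points $q_{p,j}$ with coordinates $(jt,0)$. Since $q(0)=\Delta(z)$, the value of $\uN_\lambda$ at $\Delta(z)$ may be computed at $q(t)$ over $F((t))$.

Fix a curve $u$ containing $Z$ and put $\kappa=F(u)$. Its domain carries line bundles of degrees $n$ and $n+1$, so it is $\PP^1_\kappa$. On an \'etale neighborhood $U$ of $u$ in $\Mbir_\kappa$, trivialize the universal curve, with a coordinate $w$ that is finite at all branches. After shrinking $U$, the zeros of $y$ near $u^{-1}(p)$ form a divisor $A_p$, finite and flat of degree $m_p$ over $U_{\bar\kappa}$. The disjoint union $A$ of the $A_p$ is defined over $U$. We regard $\cO_A$ as a vector bundle on $U$ with basis $1,w,\dots,w^{n-1}$.

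Consider a map in $M_\lambda$ over $q(t)$. Its image divisor in $S$ has multiplicity at least $\lambda_{p,j}$ at $q_{p,j}$. So the restriction of its equation to $y=0$ is divisible by $\prod_j(x-jt)^{\lambda_{p,j}}$, and its limit at $t=0$ contains $Z$. The induced stable map to $S$ therefore lies in the neighborhood $U$ of one of the curves $u$. Comparing degrees shows that $A_p$ is the disjoint union of the scheme-theoretic preimages $A_{p,j}$ of the $q_{p,j}$, and that $\deg A_{p,j}=\lambda_{p,j}$. Hence the proper transform has class $\beta_\lambda$, and our map has no other component. In particular $q(t)\in B$.

Conversely, a map in $U$ lifts to the chart $x=jt+x_1y$ of the blow-up when $x-jt$ vanishes on $A_{p,j}$. So the fiber of $M_\lambda$ is \'etale locally the zero scheme of the section $x-t_\lambda$ of $\cO_A$, where $t_\lambda$ equals $jt$ on $A_{p,j}$. It is finite because its limit is. We define $G_u(c)$ as the transfer over $\mathcal C$ of the degree of the part that tends to $u$.

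\begin{lm}\label{lm:common}
There is a generator $\theta$ of $\omega_U\otimes\det\cO_A$ near $u$, independent of $\lambda$ and $t$, that induces the orientations of all these zero schemes.
\end{lm}

\begin{proof}
Trivialize $Q|_A$ by $\partial_x$. The derivative of $x-t_\lambda$ is $\dot x-x_1\dot y$, which is the image of $\dot u$ in $Q|_A$. So the first sequence in \eqref{eq:seq} gives the adjunction isomorphism $\det\Tvir=\omega_U^{-1}\otimes(\det\cO_A)^{-1}$. Moreover $\omega_U^{-1}=\Theta_S\otimes\Lambda(K_S)$.

The dual trivialization of $Q^{-1}|_A$ is $\pm dx\wedge dy/y$. With it, the second sequence in \eqref{eq:seq} becomes
\[
0\to u^*K_S\to u^*K_S(A)\to\cO_A\to0.
\]
This sequence is defined over all of $U$, and its middle term is acyclic. It gives $\Lambda(K_S)\cong(\det\cO_A)^{-1}$. Together with the square root of $\Theta_S$ we obtain a square root of $\omega_U\otimes\det\cO_A$ on $U$. By \eqref{eq:detA}, it restricts to the orientation defined by \eqref{eq:theta}. Finally, the discriminant in \eqref{eq:norm} equals $\disc\{p:m_p\text{ odd}\}$ for every $\lambda$, because the Galois group preserves the index $j$.
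\end{proof}

\subsection{A local model}\label{ss:model}
Let $\cA$ be the affine space over $\kappa$, of dimension $2n$, whose geometric points are the tuples $(a_p,b_p)_{p\in P}$ of polynomials in $w$ with $a_p$ monic of degree $m_p$ and $\deg b_p<m_p$. We view $b_p$ as a function on the scheme $A_p=\{a_p=0\}$. The divisors $A_p$ and the function $x$ define a morphism $\Phi:U\to\cA$. We work near $\Phi(u)$, where the $A_p$ are disjoint, and write $b$ for the function on $A=\coprod A_p$.

For $t\neq0$, let $V_\lambda(t)\subset\cA$ be the smooth closed subvariety of codimension $n$ on which $A_p=\coprod_jA_{p,j}$, with $\deg A_{p,j}=\lambda_{p,j}$ and $b=jt$ on $A_{p,j}$. Its normal bundle is $\cO_A$. The zero schemes above are the preimages $\Phi^{-1}(V_\lambda(t))$.

Let $V_0\subset\cA$ be the reduced locus where $b$ is nilpotent. A point of $V_0$ has a branch datum, formed by the points of $A$ and their multiplicities. Each stratum with fixed multiplicities has dimension $n$. Let $V_0^\circ$ be the dense open subset where $b'\neq0$ at every multiple point of $A$.

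\begin{lm}\label{lm:model}
Let $K$ be an extension of $\kappa$. Let $\Psi:U_K\to\cA_K$ be transverse to $V_0^\circ$ at a smooth rational point $o$, with branch datum $W$. There is a square class $\iota$ of $K$ with the following property. The points of $\Psi^{-1}(V_\lambda(t))$ tending to $o$ are reduced and form the Galois set $\prod_p\mathcal I_p(\lambda_p)$, and each has Jacobian $\iota$ with respect to $\theta$. Hence the transfer over $\mathcal C$ of their degree is $\qf\iota\,w_c(W)$.
\end{lm}

\begin{proof}
Near $\Psi(o)$ we have $A=\coprod_{a\in W}A_a$, and $b$ embeds $A_a$ in the line as the zero scheme of a monic polynomial $\chi_a$ of degree $\mu_a$. The map $\chi=(\chi_a)$ to $\A^n$ is smooth, and $V_0$ is its fiber over $(x^{\mu_a})$. By transversality, $\chi\circ\Psi$ is \'etale at $o$. The variety $V_\lambda(t)$ is the union of the fibers of $\chi$ over the points $(\prod_{j\in I_a}(x-jt))_a$, for $(I_a)\in\prod_p\mathcal I_p(\lambda_p)$. Hensel's lemma gives the description of the solutions.

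Let $w_1,\dots,w_n$ be the points of $A$, let $\delta=\prod_{i<j}(w_j-w_i)$, and put
\[
\Omega=\delta\cdot db(w_1)\wedge\dots\wedge db(w_n).
\]
This form is symmetric in the $w_i$. It is a unit times the product of the differentials of the coefficients of $\chi$. Indeed, $w_j-w_i$ is a unit if the two points lie in different $A_a$, and $(b(w_j)-b(w_i))/(w_j-w_i)$ is a unit otherwise. So $\Psi^*\Omega/\theta$ is a unit at $o$.

The Jacobian of $b-t_\lambda$ in the basis $w^i$ of $\cO_A$ is $\Omega/\delta^2$. At the solution $(I_a)$, the set $A$ is $\{(a,j):j\in I_a\}$, and the Galois group preserves $j$. So the square class of $\delta^2$ is $\disc\{a:\mu_a\text{ odd}\}$. Take $\iota$ to be the product of this class with the value of $\Psi^*\Omega/\theta$ at $o$. The last assertion follows from the description of $\Nm$ on trace forms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:loc}]
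Suppose $u$ is unramified. Then $x'\neq0$ on each branch of contact at least two, so $\Phi(u)\in V_0^\circ$. The kernel of $d(\chi\circ\Phi)$ is $H^0(\cN_u(-A))=0$. So Lemma~\ref{lm:model} applies to $\Phi$. To find $\iota(u)$, use the Galois invariant solution $I_a=\{1,\dots,\mu_a\}$. By Theorem~\ref{tm:mult}, its Jacobian is the mass of the corresponding curve on the blow-up. If $u$ is balanced, the two branches at $p\in P_2$ share $m_p/2$ blown-up points. Lemma~\ref{lm:mass} then gives the formula in~\ref{it:unr}.

For~\ref{it:van} we perturb $\Phi$. Choose a translation $v$ of $\cA$ whose coordinates lie in $\epsilon\kappa[[\epsilon]]$ and are algebraically independent over $\kappa$. Put $\Psi=\Phi+v$ and $T=\kappa[[\epsilon,t]]$. Consider the subscheme of $U_T$ on which the characteristic polynomial of $\Psi^*b_p$ is $\prod_j(x-jt)^{\lambda_{p,j}}$ for all $p$. The point $u$ is isolated in its closed fiber, so the connected component of $u$ is finite over $T$.

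Over $T[1/t]$, let $Y_\lambda$ be the part of $\Psi^{-1}(V_\lambda(t))$ lying in this component. It is finite, and locally cut out by $n$ equations. By Lemma~\ref{lm:bir}, it is flat and lci. It is oriented by $\theta$. Forming the same transfers and linear combination as before, we obtain a class
\[
\gamma\in\GW(T[1/t])
\]
whose restriction to $\epsilon=0$ is $\sum_s\alpha_sG_u(c_s)$, by Lemma~\ref{lm:common}.

Put $K=\kappa((\epsilon))$. The scheme $\Psi^{-1}(V_0)$ over $K$ is a generic fiber of the difference map $U\times V_0\to\A^{2n}$, whose source is reduced of dimension $2n$. So it consists of smooth points of $U$ at which $\Psi$ is transverse to $V_0^\circ$. Those that tend to $u$ have unbalanced branch data, because being balanced is a closed condition on the polynomials $a_p$. By Lemma~\ref{lm:model} and the hypothesis, $\gamma$ vanishes in $\GW(K((t)))$.

In particular $\gamma$ is unramified along $t=0$. By purity, its class over the fraction field comes from $\GW(T)=\GW(\kappa)$, which injects into $\GW(K((t)))$. So $\gamma$ vanishes over the fraction field. It therefore vanishes over the discrete valuation ring $T_{(\epsilon)}$, and hence on $\epsilon=0$.
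\end{proof}

\section{Enumerative interpretation}\label{s:enum}

\subsection{Cancellation of unbalanced curves}
Let $e_1,\dots,e_m$ be the elementary symmetric polynomials in $X_1,\dots,X_m$. Write a symmetric polynomial $g$ of degree $m$ in terms of the $e_i$, and let $\varphi(g)$ be the coefficient of $e_m$. If $\lambda$ is a weakly decreasing composition of $m$, let $c(\lambda)$ be the value of $\varphi$ on the monomial symmetric polynomial of type $\lambda$. Otherwise put $c(\lambda)=0$. The linear map $X^\lambda\mapsto c(\lambda)$ then extends $\varphi$. Explicitly, if $\lambda$ is weakly decreasing with $\ell$ non-zero parts, $r_i$ of which equal $i$, then
\[
c(\lambda)=(-1)^{m-\ell}\,\frac{m\,(\ell-1)!}{\prod_{i\geq1} r_i!}.
\]
This is Waring's formula combined with the symmetry of the transition matrix between the two bases~\cite[I.2, I.6]{Mac}.

\begin{lm}\label{lm:weights}
For this function $c$ and any branch datum,
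\[
w_{c,p}=\begin{cases}
1&\text{if there is one branch at }p,\\
(-1)^{m_p/2}(\qf2-\qf{2d})&\text{if there are two, of equal contact and discriminant }d,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lm}

\begin{proof}
Fix the contacts. Both sides are invariants of the \'etale algebras formed by the branches of each given contact. By Serre's splitting principle, a Witt invariant of \'etale algebras is zero if it vanishes on products of algebras of degree at most two~\cite[Theorem~29.1]{GMS}. Applying this to one algebra at a time, we may assume that $W_p$ is a union of rational branches and Galois stable pairs of equal contact.

Then $\sum_\lambda X^\lambda\Tr_{\mathcal I_p(\lambda)}\qf1$ is a product of symmetric polynomials with coefficients in $\GW$. A rational branch of contact $\mu$ contributes $e_\mu$. A pair of contact $\mu$ and discriminant $d$ contributes
\[
e_\mu(X^2)+\tfrac12\big(e_\mu^2-e_\mu(X^2)\big)\big(\qf2+\qf{2d}\big),
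\]
where the two terms correspond to equal and to distinct subsets. The functional $\varphi$ kills every product of two or more such factors, and $\varphi(e_m)=1$. Finally, let $m=2\mu$. The identity $\prod(1-X_i^2)=\prod(1+X_i)\prod(1-X_i)$ gives $\varphi(e_\mu(X^2))=2(-1)^\mu$. Since $2\qf1=2\qf2$, the value on a single pair is as stated.
\end{proof}

Write $c=c^+-c^-$ with $c^\pm\geq0$, and let $r=|P|$. Under Hypothesis~\ref{hyp}, define
\begin{equation}\label{eq:formula}
\uN_{S,D,\sigma}=\sum_{s=0}^r\alpha_s\,G(c^++sc^-),\qquad\alpha_s=(-1)^s\binom{r+1}{s+1}.
\end{equation}
These coefficients satisfy $\sum_s\alpha_sg(s)=g(-1)$ for every polynomial map $g$ of degree at most $r$. If $L_i=k$ whenever $m_i>1$, the formula therefore reads
\begin{equation}\label{eq:simple}
\uN_{S,D,\sigma}=\sum_\lambda\Big(\prod_{p\in P}c(\lambda_p)\Big)\Delta^*\uN_\lambda .
\end{equation}

\begin{tm}\label{tm:char0}
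Under Hypothesis~\ref{hyp}, the section \eqref{eq:formula} satisfies \eqref{eq:main} at every admissible point.
\end{tm}

\begin{proof}
Since $\Nm_P$ is polynomial of degree at most $r$, we have $\sum_s\alpha_sw_{c^++sc^-}(W)=w_c(W)$. By Lemma~\ref{lm:weights}, this vanishes for unbalanced $W$. So unbalanced curves do not contribute, by Proposition~\ref{pr:loc}\ref{it:van}. A balanced curve is unramified, and by Proposition~\ref{pr:loc}\ref{it:unr} it contributes the transfer of
\[
\qf{\mass(u)}\Nm_{P_2}\big((-\qf d)^{m_p/2}(\qf2-\qf{2d})\big).
\]
This is $\wt(u)$, because $-\qf d(\qf2-\qf{2d})=\qf2-\qf{2d}$. So \eqref{eq:main} holds in $\GW(F((t)))$, into which $\GW(F)$ injects.
\end{proof}

\begin{rmk}\label{rmk:exc}
If $z$ is only regular, the same proof gives \eqref{eq:main} over $F((t))$, with $\sum_s\alpha_sG_u(c^++sc^-)$ in place of $\wt(u)$ for each ramified balanced curve. The proof of Theorem~\ref{thm:gen} below shows that, for every $\sigma$, a general $z$ is regular and its curves with one branch at each point are unramified. So under Hypothesis~\ref{hyp} the invariant exists, and counts balanced curves, also for the algebra excluded in that theorem.
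\end{rmk}

\subsection{Arbitrary characteristic}
We now drop Hypothesis~\ref{hyp}.

\begin{lm}\label{lm:open}
In any family of triples $(S,D,z)$, regularity and admissibility are open conditions. Over the admissible locus, the balanced curves form a finite \'etale scheme.
\end{lm}

\begin{proof}
Stable maps form a proper stack~\cite{AO}, and containing $Z$ is a closed condition. For a birational map from $\PP^1$ containing $Z$, the length of $u^{-1}(Z_p)$ is at least $m_p$ and is upper semicontinuous. So regularity is open.

Over the regular locus, consider curves $u$ together with divisors $W_p$ on the domain, of degree $1$ or $2$ dividing $m_p$, such that $W_p\subset u^{-1}(p)$ and $(m_p/\deg W_p)W_p\subset u^{-1}(Z_p)$. They form a proper scheme, whose points lie over exactly the balanced curves. So admissibility is open. If $u$ is unramified, $W_p$ is reduced. The conditions then say that each branch contains a given subscheme of $Z_p$. The tangent and obstruction spaces are the cohomology groups of $\cN_u(-u^{-1}Z)\cong\cO(-1)$, which vanish.
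\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The admissible locus is dense by Lemma~\ref{lm:open}, which gives uniqueness. For existence we lift, as in~\cite[Section~2.4]{KLSW}. Let $R$ be the ring of Witt vectors of $k$ if $\Char k>0$, and $k[[t]]$ otherwise. The surface, the class and the algebra lift to $R$, since $H^2(T_S)=H^2(\cO_S)=0$. In degree $1$ we lift the coefficients of an equation of $S$ to algebraically independent elements. The generic fiber then satisfies Hypothesis~\ref{hyp}. The Weil restriction $\mathcal J$ is a smooth $R$-scheme with special fiber $J$.

By Lemmas~\ref{lm:open} and~\ref{lm:mass}\ref{it:spec}, the right side of \eqref{eq:main} is unramified on the admissible locus of $\mathcal J$ and commutes with specialization there. This locus contains the generic point of $J$. By Theorem~\ref{tm:char0}, the class at the generic point of $\mathcal J$ is also unramified on the whole generic fiber. So it is unramified along every divisor of $\mathcal J$. By purity, it comes from the local ring of $\mathcal J$ at each codimension one point of $J$. Its reduction to $k(J)$ is therefore unramified, and is the required section.

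The projection $J\to\prod_i\Res_{L_i/k}S$ is an iterated affine bundle, so the section descends along it. Sections of $\sGW$ factor through $\pi_0^{\A^1}$, and $\prod_i\Res_{L_i/k}S$ is $\A^1$-connected if $S$ is~\cite[Sections~2.5 and~2.6]{KLSW}.
\end{proof}

\subsection{General position}
\begin{proof}[Proof of Theorem~\ref{thm:gen}]
It suffices to treat algebraically closed fields of characteristic zero. Indeed, for given $n$, the geometric triples $(S,D,\sigma)$ with $D$ effective are parametrized by a scheme of finite type over $\Z$. By Lemma~\ref{lm:open}, those having an admissible point form an open subset. If this subset contains the characteristic zero fiber, its complement lies over finitely many primes.

We first find a regular point. Take $Z$ inside a smooth anticanonical curve $\Gamma$, supported at general points. Let $u_1$ be the normalization of a rational curve $C_1$ with $C_1\cdot\Gamma\leq n+1$. The length of $u_1^{-1}(Z)$ is at most $C_1\cdot\Gamma$. Equality would impose one of finitely many non-trivial linear equivalences on the points, so the inequality is strict. If a stable map with image $\sum k_iC_i$ contains $Z$, then $\sum_ik_i\operatorname{length}u_i^{-1}(Z_p)\geq m_p$ for each $p$. Hence
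\[
n\leq\sum_ik_i(C_i\cdot\Gamma-1)=n+1-\sum_ik_i.
\]
So $\sum k_i=1$ and equality holds throughout. Thus $z$ is regular.

Now let $z$ be the geometric generic point of $J$, and let $u$ be balanced. Then $u$ deforms along with $z$, and the contact $\mu$ and multiplicity $a$ of each branch stay constant. Fix $p$ and put $m=m_p$. Choose coordinates as in Section~\ref{s:loc}, with $x$ general, so that $x$ has order $a$ on each branch. Move $Z_p$ by a vector field $\eta$ and keep the rest of $Z$ fixed. On a branch at $p$ we have $\dot u=\eta+(O(w^a),O(w^\mu))$, and so
\[
\nu=u'\wedge\eta+O(w^{\mu+a-1}).
\]
The same holds with $\eta=0$ at the other points of $Z$. Let $\rho$ be the degree of the ramification divisor of $u$ away from $u^{-1}(p)$. Since $\deg\cN_u=n-1$, we conclude that
\begin{equation}\label{eq:ord}
\nu\neq0\quad\Longrightarrow\quad\rho+\sum_{w\in u^{-1}(p)}\ord_w\nu\leq m-1.
\end{equation}

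Choose a branch at $p$ of least multiplicity $a$, and put $i=\lceil\mu/a\rceil$. For $\eta=x^{i-1}\partial_y$, the section $\nu$ has order exactly $ia-1\geq\mu-1$ on this branch. It has order at least $\mu-1$ on the other branch, if there is one. If $u$ has a single smooth branch at $p$, then \eqref{eq:ord} gives $\rho=0$, and $u$ is unramified.

Otherwise the image is singular at $p$. We claim that some non-zero $\nu$ has order at least $\mu$ on the chosen branch, and at least $\mu-1$ on the other. If $a\nmid\mu$, the vector field above will do. If $a\mid\mu$, choose a constant $\gamma$ such that $y-\gamma x^i$ has order greater than $\mu$ on the chosen branch, and take
\[
\eta=\partial_x+i\gamma x^{i-1}\partial_y .
\]
Then $u'\wedge\eta=-(y-\gamma x^i)'$ has the required orders. Also $\nu\neq0$, because $\eta$ moves a singular point of the image. This proves the claim.

By \eqref{eq:ord}, a single singular branch is impossible, and $\rho=0$ when there are two branches. So $u$ is unramified if it has one branch at some point, and in any case it is unramified away from $u^{-1}(p)$. If $P$ has at least two points, it follows that $u$ is unramified. If $P$ is a single point and $u$ has two branches, then $n$ is even. If $n=2$, both branches have contact one and so are smooth. This leaves only the excluded algebra.
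\end{proof}

\section{Examples}\label{s:ex}

\subsection{Enriched numbers}
Let $S=\PP^2$, let $\Char k=0$ and put $h=\qf1+\qf{-1}$.

\begin{ex}
Let $D=\cO(3)$. Let $\sigma$ be the product of an \'etale algebra $\sigma_0$ and algebras $k[x]/(x^{m_i})$ with $m_i\geq2$. With all multiplicities equal to one, $\uN_\lambda=2h+\Tr_{\sigma'/k}\qf1$ by~\cite[Section~8]{KLSW}. With one double point there is a unique curve. It is smooth on the blow-up, so $\uN_\lambda=\qf1$. No other $\lambda$ contributes. Since $c(2,1,\dots,1,0)=-m$, formula \eqref{eq:simple} gives
\[
N_{\PP^2,\cO(3),\sigma}=2h+\Tr_{\sigma_0/k}\qf1 .
\]
\end{ex}

\begin{ex}
Let $D=\cO(4)$ and $\sigma=k[x]/(x^{11})$. The terms of \eqref{eq:simple} are as follows.
\[
\begin{array}{c|ccccc}
\lambda&1^{11}&2\,1^9&2^2\,1^7&2^3\,1^5&3\,1^8\\ \hline
c(\lambda)&1&-11&44&-77&11\\
\uN_\lambda&190h+240\qf1&24h+48\qf1&2h+8\qf1&\qf1&\qf1
\end{array}
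\]
The entries of the last row count curves through rational points on toric del Pezzo surfaces. By~\cite{JP,BRW}, they are determined by the Gromov--Witten numbers $620,96,12,1,1$ and the Welschinger numbers $240,48,8,1,1$. The sum is
\[
N_{\PP^2,\cO(4),\sigma}=14h-2\qf1=12\qf1+14\qf{-1}.
\]
The rank $26$ agrees with~\cite{MS}.
\end{ex}

\subsection{Even orders}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $k=\bar k$. Fix a general $Z_p$ of length $m$ and $n-m-1$ general points. Let $Y$ be the space of pointed curves through these points with $x=O(w)$ and $y=O(w^m)$ at a marked point $w=0$. Let $t$ be the function $x'(0)$, defined locally on $Y$. We show that the discriminant of the count is not a square as a function of the last point.

We first find a zero of $t$. Consider a map $[g_0:w^2g_1:w^mg_2]$ of degree $e$ with the $g_i$ general. It has multiplicity two at $w=0$. Since $e\geq m+1$, it is unramified elsewhere, and $w=0$ is the only preimage of its image. Choose $Z_p$ on the line $y=0$ and the other points general on the curve. Deformations with $t=0$ are governed by $\cN_u$ twisted down by $(m+1)[0]$ and the other marked points. This bundle is $\cO(-1)$. So for general constraints, $t=0$ has a reduced isolated solution $u_0$ with the same properties. Hence $Y$ is a smooth curve at $u_0$ with coordinate $t$.

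The conditions on $u_0$ are unchanged when a multiple of $x^{m/2}$ is added to $y$. So for general $Z_p$, the function $y$ has order exactly $m$ on $u_0$. The section $\nu=x'\dot y-y'\dot x$ attached to $\partial_t$ then has order exactly $m$, and in particular is non-zero.

Let $\bar Y$ be a smooth completion of the components of $Y$ that sweep out the plane, with universal curve $C\to\bar Y$. The count in question is the transfer of $\qf{\mass}$ along $C\to\PP^2$. We compute the parity of its discriminant along the curve $u_0(\PP^1)$, by considering the divisors of $C$ that dominate this curve.

By Theorem~\ref{thm:gen}, a general member of $\bar Y$ is unramified. Its normal bundle twisted down by the constraints is trivial, so $C\to\PP^2$ is \'etale along it away from the marked points. Hence horizontal divisors contribute an even number.

A vertical divisor lies in a stable map whose image contains $u_0(\PP^1)$, and so equals it. The marked points are then determined, so the divisor is the fiber $t=0$. The map $C\to\PP^2$ is \'etale at its generic point because $\nu\neq0$. By Proposition~\ref{pr:root} and \eqref{eq:div}, the valuation of the mass at $t=0$ has the parity of the length of the scheme $x'=y'=0$ in the $(t,w)$-plane. Here $x'=t+O(w)$ and $y'$ is a unit times $w^{m-1}$. So the length is $m-1$, which is odd. The discriminant therefore has odd valuation along $u_0(\PP^1)$.
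\end{proof}

\end{document}
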